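\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sur}{\mathsf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\H}{\mathbf{H}}
\newcommand{\M}{\mathbf{M}}
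\renewcommand{\O}{\mathbf{O}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathbf{g}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bxi}{\pmb{\xi}}
\newcommand{\bzeta}{\pmb{\zeta}}
\newcommand{\bdelta}{\pmb{\delta}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bOmega}{\mathbf{\Omega}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Sparse rotations and universality of rotationally invariant designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

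\begin{document}

\begin{abstract}
The state evolution of Approximate Message Passing (AMP) for rotationally
invariant matrices is known to persist for many structured matrices. This says
little about the Bayes-optimal limits of estimation in the regimes where AMP
fails to attain them.

We show that in every linear Gaussian model, a rotation with a bounded number
of non-zero entries per row has the same information-theoretic effect as a
Haar rotation, up to an arbitrarily small error. Given $\eps>0$ and a bound on
the norm of the design, there is a single $b \times b$ orthogonal matrix with
the following property: in all large dimensions $n$, applying it to the blocks
of a signal between two random permutations yields the Haar value of the mutual
information to within $\eps n$. The design is an arbitrary deterministic real
matrix, and the signal has an arbitrary law on $\RR^n$ with bounded second
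moment.

For i.i.d.\ priors, the common value is the replica formula defined by the
R-transform of the spectrum. This holds at every noise level, including those
where state evolution has several fixed points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the estimation of a random signal $\x \in \RR^n$ from
\begin{equation}\label{eq:model}
\y=\M\V\x+\z, \qquad \z \sim \N(0,\Id),
\end{equation}
where the matrix $\M$ and the orthogonal matrix $\V$ are known. If $\V$ is
Haar-distributed, then the design $\M\V$ is rotationally invariant, and the
model depends on $\M$ only through its singular values. Approximate Message
Passing (AMP) algorithms for such matrices have a rigorous state evolution
\cite{MP17,RSF19,Fan22}, whose coefficients were expressed by Fan
\cite{Fan22} through the free cumulants of the spectrum. For i.i.d.\ priors,
the replica method predicts the mutual information in terms of the same
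cumulants \cite{TUK06,TCVS13}. The prediction was proved for Gaussian designs
in \cite{RP19,BMDK20}, for products with an i.i.d.\ Gaussian factor in
\cite{BMMK18}, and for general spectra at high temperature in \cite{LFSW24}.
For the related Ising spin glass with Haar eigenvectors, the free energy has
recently been determined at all temperatures \cite{OAI26}.

Haar matrices are rarely met in practice. A stated motivation of \cite{Fan22}
is that they should represent a large universality class. For algorithms, this
has been confirmed for several classes of matrices with delocalized
eigenvectors \cite{DLS23,WZF24,DSL22,GJKP26}. For the mutual information and
the Bayes risk, it is posed as an open question in \cite{LFSW24}. The two
questions differ in kind. When state evolution has several fixed points, the
posterior may be governed by one that AMP does not reach, and the dominant one
is decided by a global comparison that is invisible to any bounded number of
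iterations.

The question also arises in communications, where $\M$ is a physical channel
and $\V$ is a precoder chosen so that the rotationally invariant theory applies
\cite{LCHZ25}. A Haar precoder costs $n^2$ operations. To reduce this cost,
Liu et al.\ \cite{LWL24} proposed to permute the output of a block-diagonal
transform with small blocks, and they found numerically that little is lost
under AMP detection. Such a matrix is sparse, so it lies outside the
delocalized classes above.

\subsection{Contributions}

We study the sparse rotations
\begin{equation}\label{eq:V}
\V=\bPi_1 \diag(\O,\ldots,\O)\bPi_2,
\end{equation}
where $\O$ is a $b \times b$ orthogonal matrix and $\bPi_1,\bPi_2$ are
independent uniformly random $n \times n$ permutation matrices. Applying $\V$
takes $nb$ multiplications.

Our main result, Theorem \ref{thm:main}, states that for large $b$ and most
choices of $\O$, the mutual information in (\ref{eq:model}) is within $\eps n$
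of its value for a Haar rotation. The size $b$ and the matrix $\O$ depend only
on $\eps$ and a bound for $\|\M\|$. In particular:
\begin{enumerate}
\item The block size does not grow with $n$, and one deterministic block serves
for all dimensions, designs, and signals.
\item Nothing is assumed about the singular vectors of $\M$. It may be sparse,
banded, block-diagonal, or a matrix of real data.
\item The signal is only required to satisfy $\EE\|\x\|^2 \leq n$. Its
coordinates may be dependent and non-stationary.
\item There is no condition of high temperature or of uniqueness of a fixed
point.
\end{enumerate}
For i.i.d.\ priors, Theorem \ref{thm:iid} identifies the limit as the replica
formula. The formula for Haar designs is obtained along the way, because we
compare the two ensembles by evaluating both.

We do not prove universality for a deterministic delocalized design with no
rotation at all. We also do not treat Fourier or Hadamard blocks, give an
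explicit bound on $b$, or analyze an algorithm.

Two earlier lines of work are close in spirit. Anderson and Farrell \cite{AF14}
showed that permuted Hadamard matrices can replace Haar matrices in producing
asymptotic freeness, which settles the case of Gaussian signals for those dense
rotations. Montanari and Tse \cite{MT06} recovered the replica formula for
i.i.d.\ designs from sparse designs of large bounded degree, in a regime with a
unique fixed point. The idea that the Haar formula should extend to dependent
signals, through their information curve in white noise, is due to Reeves
\cite{Ree17}. The sources of the tools we use are given in Section
\ref{sec:ideas}.

\subsection{Organization of paper}
Section \ref{sec:prelim} reviews Gaussian observations and the replica
potential. Section \ref{sec:iid} treats linear regression with an i.i.d.\
prior, and Section \ref{sec:main} states the general theorem. Section
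\ref{sec:ideas} outlines the proofs, which are given in the appendices.

\section{Preliminaries on Gaussian observations and free cumulants}
\label{sec:prelim}

\subsection{Notation and conventions}

We write $H$, $h$, and $I$ for entropy, differential entropy, and mutual
information, in nats. The norm $\|\cdot\|$ is the Euclidean or operator norm.
For a square matrix $\P$ and an index set $B$, we let $\P_B$ be the principal
submatrix, $\tau_B(\P)=|B|^{-1}\Tr \P_B$, and $\tau(\P)$ the normalized trace.
For deterministic $\A \succeq 0$ and orthogonal $\V$, set
\[\cI(\A,\x,\V)=\frac{1}{n}I\big(\x;\,\A^{1/2}\V\x+\z\big).\]
With $\A=\M^\top\M$, this is the normalized mutual information in
(\ref{eq:model}). For random $\V$, it is a random variable.

Haar measure is taken on $\SO(n)$. Using the full orthogonal group would not
change the law of $\cI$, since some reflection commutes with $\A$.

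We use the Efron--Stein and Gaussian Poincar\'e inequalities \cite{BLM13}, and
the Poincar\'e inequality $\Var f \leq (C/b)\EE\|\nabla f\|_F^2$ on $\SO(b)$
\cite{Mec19}. For a uniform permutation of $n$ elements, we use
$\Var f \leq (2n)^{-1}\sum_{i,j}\EE(f-f^{ij})_+^2$, where $f^{ij}$ is $f$
composed with the transposition $(ij)$ \cite{DS81}.

\subsection{Gaussian observations}

Observing a bounded random vector $\bxi \in \RR^k$ \emph{at precision}
$\A \succeq 0$ means observing $\A^{1/2}\bxi+\z$, possibly together with side
information independent of $\z$. Let $I(\A)$ be the mutual information given
the side information, $\C$ the posterior covariance, and $\bar\C(\A)=\EE\C$. We
use the following facts; see \cite{GSV05,PP09,RPD18}.
\begin{enumerate}[(G1)]
\item Observing $\M\bxi+\N(0,\bSigma)$ is equivalent to observing $\bxi$ at
precision $\M^\top\bSigma^{-1}\M$. The precisions of independent observations
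add.
\item We have $dI=\frac12\Tr(\bar\C\,d\A)$ and $d\bar\C=-\EE[\C\,d\A\,\C]$. So
$I$ is concave and non-decreasing, and $\bar\C$ is non-increasing.
\item $I(\A)$ and $\bar\C(\A)$ are at most their values for a Gaussian vector
with the covariance of $\bxi$ and no side information.
\end{enumerate}
Define
\[G_u(r)=\tfrac12\log(1+ur), \qquad u,r \geq 0.\]
Let $i(r)=k^{-1}I(r\Id)$ and $m(r)=2i'(r)$. By (G2), $m' \leq -m^2$, so
$1/m(r)-r$ is non-decreasing. This is the single-crossing property of
\cite{GWSV11}. Taking $u=(1/m(r)-r)^{-1}$, or $u=0$ if $m \equiv 0$, gives
\begin{equation}\label{eq:tangent}
\text{for each } r \geq 0 \text{ there is } u \in [0,m(0)] \text{ such that }
r \text{ maximizes } i-G_u \text{ over } [0,\infty).
\end{equation}

For a discrete $\x$, its \emph{surprisal} given data $\cD$ is
$-\log\PP[\x \mid \cD]$, evaluated at the true value of $\x$. If
$\cD \subseteq \cD'$, the difference $d$ of the two surprisals satisfies
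$\EE d=I(\x;\cD' \mid \cD)$ and $\EE e^{-d} \leq 1$. Hence
\begin{equation}\label{eq:nested}
\EE|d| \leq I(\x;\cD' \mid \cD)+2.
\end{equation}

\subsection{The replica potential}

For a probability measure $\mu$ on $[0,L]$ and a function $i:[0,L] \to \RR$,
define
\begin{equation}\label{eq:F}
\cF(\mu,i)=\inf_{u \geq 0}\left\{\int G_u(\lambda)\,\mu(d\lambda)
+\max_{0 \leq r \leq L}\big[i(r)-G_u(r)\big]\right\}.
\end{equation}
The R-transform of $\mu$ is given on the negative axis by
$R_\mu(-m)=1/m-1/u$, where $m=\int u(1+u\lambda)^{-1}\mu(d\lambda)$ and $u>0$.
For small $m$ it equals $\sum_{k \geq 1}\kappa_k(-m)^{k-1}$, where $\kappa_k$
are the free cumulants of $\mu$.

\section{Bayesian linear regression with an arbitrary design}\label{sec:iid}

Let $P$ be a law on $\RR$ with second moment at most 1. Let $i_P(r)$ and
$\mmse_P(r)$ be the mutual information and Bayes risk in the scalar model
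$\sqrt{r}X+Z$, where $X \sim P$ and $Z \sim \N(0,1)$.

\begin{theorem}\label{thm:iid}
Let $\x \in \RR^n$ have i.i.d.\ entries with law $P$. Let $\M$ be any
deterministic matrix with $n$ columns and $\|\M\|^2 \leq L$, such that the
empirical spectral distribution of $\A=\M^\top\M$ converges weakly to $\mu$.
Let $\U$ be any deterministic orthogonal matrix. Suppose that $b \to \infty$,
where $b$ divides $n$ and $b^6 \leq n$, and let $\V$ be as in (\ref{eq:V}) with
$\O$ Haar-distributed on $\SO(b)$. Then
\[\EE\big|\cI(\A,\U\x,\V)-\cF(\mu,i_P)\big| \to 0.\]
\end{theorem}

The proof is in Appendix \ref{app:iid}. The block size may grow arbitrarily
slowly. When $\U=\Id$, the permutation $\bPi_2$ has no effect, and $\V$ has the
form proposed in \cite{LWL24}. When $\M$ selects a subset of coordinates, the
theorem describes subsampling of an arbitrary orthonormal basis $\U$ whose rows
have first been mixed in small random groups.

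\begin{remark}
The value $\cF(\mu,i_P)$ is the replica formula in its usual form. Suppose that
$P$ is not a point mass, that $\mu \neq \delta_0$, and (enlarging $L$) that
$\mu \neq \delta_L$. The fixed points of state evolution are the pairs $(r,u)$
with $u>0$ and
\begin{equation}\label{eq:fixed}
m:=\mmse_P(r)=\frac{u}{1+ur}=\int\frac{u}{1+u\lambda}\,\mu(d\lambda),
\end{equation}
so that $r=R_\mu(-m)$. At such a point, $r$ maximizes $i_P-G_u$, and the
expression in braces in (\ref{eq:F}) equals
\begin{equation}\label{eq:RS}
i_P(r)-\frac{rm}{2}+\frac12\int_0^m R_\mu(-z)\,dz.
\end{equation}
Conversely, that expression is decreasing at $u=0$ and increasing for $u>1$, so
it has a minimizer $u>0$. The inner maximizers form an interval. Stationarity
in $u$ therefore provides one of them, $r$, that satisfies the last equality of
(\ref{eq:fixed}). This forces $0<r<L$, so also $\mmse_P(r)=u/(1+ur)$. Thus
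$\cF(\mu,i_P)$ is the minimum of (\ref{eq:RS}) over all fixed points.
\end{remark}

\begin{remark}
The Bayes risks follow by (G2) and concavity. Let $\cF(t,r)$ be the limit in
Theorem \ref{thm:iid} for $t\A+r\Id$ in place of $\A$, and let $\hat\x$ be the
posterior mean. For the design $\sqrt{t}\,\M\V\U$,
\[n^{-1}\EE\|\M\V\U(\x-\hat\x)\|^2 \to 2\partial_t\cF(t,0)\]
for all but countably many $t>0$. If $\A$ is uniformly positive definite, then
also $n^{-1}\EE\|\x-\hat\x\|^2 \to 2\partial_r\cF(t,0)$ whenever this
derivative exists.
\end{remark}

\section{Universality for general signals}\label{sec:main}

\begin{theorem}\label{thm:main}
For any $L,\eps>0$ there is $b_0=b_0(L,\eps)$ such that the following holds.
For each $b \geq b_0$, there is a set $\cO \subseteq \SO(b)$ of Haar measure at
least $1-\eps$ such that, for
\begin{enumerate}[(a)]
\item every $\O \in \cO$ and every multiple $n \geq b^6$ of $b$,
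\item every $n \times n$ matrix $\A$ with $0 \preceq \A \preceq L\,\Id$, and
\item every random vector $\x \in \RR^n$ with $\EE\|\x\|^2 \leq n$,
\end{enumerate}
the sparse rotation $\V$ of (\ref{eq:V}) and a Haar matrix $\H \in \SO(n)$
satisfy
\[\EE\big|\cI(\A,\x,\V)-\EE\,\cI(\A,\x,\H)\big| \leq \eps.\]
\end{theorem}

The proof is in Appendices \ref{app:blocks} and \ref{app:single}. The outer
expectation is over the two permutations only. So for a given design and signal
law, most realizations of the permutations have nearly the Haar value.

\begin{remark}
No fixed block size is exact. Let $P$ be uniform on $\{+1,-1\}$, and let $\A$
be $L$ times the projection onto half of the coordinates. A fraction
$2^{-b}+o(1)$ of the blocks is then entirely unobserved, so
$\limsup_n \EE\,\cI(\A,\x,\V) \leq (1-2^{-b})\log 2$ for every $\O$ and $L$. In
contrast, the Haar value (\ref{eq:F}) tends to $\log 2$ as $L \to \infty$. To
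see this, note that the integral diverges if $u \geq L^{-1/2}$, and take
$r=L^{1/4}$ otherwise. The same example shows that $\bPi_1$ cannot be omitted.
Without it, half of the blocks may be unobserved for every $b$.
\end{remark}

\section{Proof ideas}\label{sec:ideas}

We first let the blocks of $\V$ be independent Haar matrices, and reduce to
signals with a finite alphabet. Let $\C$ be the posterior covariance of the
rotated signal, expressed in the coordinates where the blocks are intervals.
Write $\A$ for the precision in these coordinates. Invariance under the
rotations of one block $B$ gives, for any symmetric matrix $\F$ of bounded
norm,
\begin{equation}\label{eq:wardidea}
\EE\Big[\tau_B(\F\C)\big(1-\tau_B(\A\C)\big)+\tau_B(\F\C\A)\,\tau_B(\C)\Big]
\approx \EE\big[\tau_B(\F)\,\tau_B(\C)\big].
\end{equation}
Identities of this type are standard for Haar matrices \cite{PV00}. If
$\tau_B(\C)$ and $\tau_B(\A\C)$ are nearly constant, then (\ref{eq:wardidea})
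shows that $\C$ has the traces of a resolvent of $\A$. This is a first-order
differential equation for the mutual information at precision $t\A+r\Id$. In
the spirit of the Hamilton--Jacobi method \cite{DM24}, we solve it directly.
Concavity selects the correct solution across phase transitions.

The main difficulty is that $\tau_B(\C)$ and $\tau_B(\A\C)$ are averages over
only $b$ coordinates. Concentration of the free energy does not control them,
as its fluctuations may be much larger than $b$. Moreover, the rest of the
system acts on a block through a non-Gaussian noise whose law we do not
determine. We show instead that any two blocks behave alike. To do so we hide
about $\sqrt{n}$ coordinates, and reveal both the signal and the noise on a
random number of them. This is a form of the pinning method
\cite{Mon08,CKPZ18}. The permutations make a block exchangeable with the hidden
coordinates, so that it sees nearly i.i.d.\ signal and noise coordinates given
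the rest of the data. The information carried by such a block concentrates at
the scale $\sqrt{b}$. A one-sided inequality (Lemma \ref{lem:onesided}) turns
this into concentration of its posterior variances.

Two further steps complete the proof. A general signal law is split into
$e^{o(n)}$ pieces, on most of which the surprisal concentrates. Then the
independent blocks are replaced by a single $\O$, one at a time. Each
replacement is governed by a problem with i.i.d.\ coordinates in dimension $b$.
These problems form a totally bounded family, so a typical $\O$ is good for all
of them at once.

\appendix

\section{Proof for independent Haar blocks}\label{app:blocks}

Throughout this appendix, $\x$ takes values in $\cX^n$ for a fixed finite set
$\cX \subset \RR$, and $0 \preceq \A \preceq L\,\Id$. Set
$u_0=\max_{x \in \cX}x^2$. We consider two ensembles along a sequence
$n \to \infty$:
\begin{itemize}
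\item the \emph{sparse} ensemble $\V=\bPi_1\D\bPi_2$, where
$\D=\diag(\O_1,\ldots,\O_{n/b})$ has independent Haar blocks, $b \to \infty$,
and $n \geq b^6$;
\item the \emph{Haar} ensemble, viewed as one block of size $b=n$ with no
permutations.
\end{itemize}
Constants $C$ may depend on $\cX$, $L$, and fixed parameters such as $t$ and
$r$, but not on $n$, $b$, $\A$, or the law of $\x$. Define
\[F_n(t,r)=\EE\,\cI(t\A+r\Id,\x,\V), \qquad i_n(r)=F_n(0,r).\]
The function $i_n$ is the same for both ensembles. Let $\sur_{t,r}$ be the
surprisal of $\x$ given $\V$ and an observation of $\V\x$ at precision
$t\A+r\Id$.

\begin{proposition}\label{prop:limit}
In either ensemble, suppose that the spectral distribution of $\A$ converges to
$\mu$, that $i_n \to i$ pointwise, and that
\begin{equation}\label{eq:conc}
n^{-1}\EE\big|\sur_{t,r}-\EE\,\sur_{t,r}\big| \to 0
\qquad \text{for all } t,r \geq 0.
\end{equation}
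Then $F_n(1,0) \to \cF(\mu,i)$.
\end{proposition}

The functions $F_n$ are concave and uniformly Lipschitz. Passing to a
subsequence, we may assume that $F_n \to F$ locally uniformly, and we must show
that $F(1,0)=\cF(\mu,i)$. This is done in Sections
\ref{sec:decouple}--\ref{sec:solve}. Section \ref{sec:remove} then removes the
assumption (\ref{eq:conc}).

\subsection{Decoupling a block}\label{sec:decouple}

Consider the sparse ensemble and a precision $\A_0$ with
$\rho\,\Id \preceq \A_0 \preceq L_1\Id$, where $\rho>0$. Set $\sigma=1/(2L_1)$.
Observing $\V\x$ at precision $\A_0$ is equivalent to observing
\[\y=\bxi+\w'+\sqrt{\sigma}\,\z, \qquad \bxi=\D\x', \quad \x'=\bPi_2\x,
\quad \w'=\bPi_1^\top\w,\]
where $\w \sim \N(0,\A_0^{-1}-\sigma\Id)$ and $\z \sim \N(0,\Id)$ are
independent of everything else. Note that
$\sigma\Id \preceq \Cov\w \preceq \rho^{-1}\Id$. We call a coordinate $k$ of
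$\y$ a \emph{position}. Its two \emph{labels} are the indices of the entries of
$\x$ and $\w$ that appear as $x'_k$ and $w'_k$.

Let $R$ be the multiple of $2b$ in $[\sqrt{n},\sqrt{n}+2b)$, so that
$R/n \to 0$ and $b^2/R \to 0$. Let $J=\{R+1,\ldots,n\}$, and let $K$ be uniform
on $\{0,\ldots,R/2-1\}$ and independent of everything else. The \emph{modified
experiment} has the data
\[\cD=\big(\bPi_1,\bPi_2,\D,K,\;\x'_{\leq K},\;\w'_{\leq K},\;\y_J\big).\]
Given $(\bPi_1,K,\w'_{\leq K})$, the noise in $\y_J$ is Gaussian with a known
mean. Its inverse covariance $\A'$ is a function of $(\bPi_1,K)$, and
$\rho\,\Id \preceq \A' \preceq L_1\Id$ by the formula for Schur complements.
After padding with zeros, $\A'$ differs from $\bPi_1^\top\A_0\bPi_1$ by a
matrix of rank $O(R)$. In the Haar ensemble we make no modification: we set
$J=\{1,\ldots,n\}$, $\bxi=\V\x$, and $\A'=\A_0$.

\begin{lemma}\label{lem:modified}
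Fix $s_1,s_2$ in a small neighborhood of 0. Consider the original experiment at
precision $(1+s_1)\A_0+s_2\Id$, and the modified experiment with $\bxi_J$
observed at precision $(1+s_1)\A'+s_2\Id$. They can be coupled so that their
surprisals differ by $o(n)$ in $L^1$, uniformly over $\A_0$ and the law of
$\x$.
\end{lemma}
\begin{proof}
Let $\P$ and $\Q$ be the two precisions for $\bxi$. Observe $\bxi$ at precision
$\P+(\Q-\P)_+$, together with $\x'_{\leq K}$. This refines each experiment by
an observation whose precision has rank $O(R)$ and bounded norm, and by at most
$R$ coordinates of $\x$. By (G3), the added information is
$O(R\log(n/R))=o(n)$. Now apply (\ref{eq:nested}).
\end{proof}

Let $S \subset J$ be one block or a union of two blocks. Let $\cG$ be generated
by $K$, the labels and values at the first $K$ positions, and the labels,
rotations, and observations on $J \setminus S$. For each $\cG$, at least $R/2$
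indices of $\x$ and of $\w$ remain unused as labels. Let $p_i$ and $q_j$ be the
laws of $x_i$ and $w_j$ given $\cG$. In the \emph{product model}, conditional
on $\cG$, all labels on $S$ are drawn independently and uniformly from the
unused indices, and the values $x'_k,w'_k$ for $k \in S$ are drawn
independently from the corresponding laws $p_i,q_j$.

\begin{lemma}\label{lem:pin}
Given $\cG$ and the labels on $S$, the relative entropy of the law of
$(\x'_S,\w'_S)$ from the product of its marginals has expectation at most
$Cb^2/R$. Consequently, the law of the labels and values on $S$ given $\cG$
differs from the product model by $o(1)$ in expected total variation. This
remains true if some blocks of $\D$ are deterministic.
\end{lemma}
\begin{proof}
Let $\cD_k$ consist of both permutations, the rotations and observations on
$J \setminus S$, and $(\x'_{\leq k},\w'_{\leq k})$. For $0 \leq k<R$, set
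\[a_k=H(x'_R \mid \cD_k)+h(w'_R \mid \cD_k).\]
This is non-increasing in $k$. Conditional on all of $\x$ and the other entries
of $\w'$, the variance of $w'_R$ is at least $\sigma$. So
$a_0-a_{R-1} \leq \log|\cX|+\frac12\log(1/\rho\sigma)$.

The joint law of the model is unchanged if we permute the positions in
$\{1,\ldots,R\} \cup S$, separately for $\x'$ and for $\w'$. Hence, given
$\cD_k$, the $2|S|$ marginal entropies of $(\x'_S,\w'_S)$ sum to $|S|a_k$. In
the chain rule for their joint entropy, each term conditions on at most $|S|$
further entries of each of $\x'$ and $\w'$. So the joint entropy is at least
$|S|a_{k+|S|}$. The relative entropy in question is therefore at most
$|S|(a_k-a_{k+|S|})$ when $K=k$. Averaging over $K$ gives the bound
$2|S|^2(a_0-a_{R-1})/R$.

Given $\cG$, the labels on $S$ are sampled without replacement from the unused
indices, independently of $(\x,\w)$. So the marginals above are the laws
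$p_i,q_j$, and sampling with replacement changes the law by at most $Cb^2/R$ in
total variation. Pinsker's inequality completes the proof.
\end{proof}

\subsection{Concentration of block variances}

Fix a point $t,r>0$ at which $F$ is differentiable, and apply the above
construction with $\A_0=t\A+r\Id$. Set
\[m=2\partial_rF(t,r), \qquad \theta=2(t\partial_t+r\partial_r)F(t,r),
\qquad \C=\Cov[\bxi_J \mid \cD].\]
The blocks in $J$ are exchangeable.

\begin{lemma}\label{lem:block}
For a block $B \subseteq J$,
\[\EE|\tau_B(\C)-m|+\EE|\tau_B(\A'\C)-\theta|+b^{-1}\EE\|\C_B\| \to 0.\]
\end{lemma}
\begin{proof}
{\bf Step 1: Global traces.}
Let $\Phi_n(s_1,s_2)$ be the mutual information of the modified experiment at
precision $(1+s_1)\A'+s_2\Id$, divided by $|J|$. It is concave. By Lemma
\ref{lem:modified}, it converges to $F((1+s_1)t,(1+s_1)r+s_2)$, which is
differentiable at 0. Hence $\EE\tau(\C) \to m$ and
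$\EE\tau(\A'\C) \to \theta$. Also, the limit points of
$\nabla\Phi_n(s_1,s_2)$ tend to $(\theta/2,m/2)$ as $(s_1,s_2) \to 0$. In
particular, if $\C^{+s}$ is the posterior covariance at precision $\A'+s\Id$,
then
\begin{equation}\label{eq:regular}
\lim_{s \downarrow 0}\,\limsup_{n \to \infty}\,\EE\tau(\C-\C^{+s})=0.
\end{equation}

Apply Lemma \ref{lem:onesided} with $\bzeta=\bxi_J$ and with
$\bzeta=(\A')^{1/2}\bxi_J$. In each case, $g$ is the conditional expectation
given $\cD$ of a difference of two surprisals, divided by $|J|$. So
$\EE|g-\EE g| \to 0$ by (\ref{eq:conc}) and Lemma \ref{lem:modified}. Taking
$n \to \infty$ and then $s \to 0$ yields
\begin{equation}\label{eq:global}
\EE|\tau(\C)-m|+\EE|\tau(\A'\C)-\theta| \to 0.
\end{equation}

{\bf Step 2: The operator norm.}
Observing $\bxi_B$ additionally at precision $s\Id$ reduces its total posterior
variance, by (G3) applied conditionally on $\cD$, by at least
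\[\Tr\big[s\C_B^2(\Id+s\C_B)^{-1}\big] \geq \|\C_B\|-1/s.\]
Observing all of $\bxi_J$ reduces it further. So
$b^{-1}\EE\|\C_B\| \leq (bs)^{-1}+\EE\tau(\C-\C^{+s})$, and the last claim of
the lemma follows from (\ref{eq:regular}). This completes the proof for the
Haar ensemble. We now consider the sparse ensemble.

{\bf Step 3: Local regularity.}
Given $\cD$ and $\bxi_J$, the vector $\z_J$ is Gaussian with covariance
$\Id-\sigma\A' \preceq \Id$. Its mean is $-\sqrt{\sigma}\A'\bxi_J$ plus a
$\cD$-measurable vector. In particular,
\begin{equation}\label{eq:cross}
\Cov[\z_J,\bxi_J \mid \cD]=-\sqrt{\sigma}\,\A'\C.
\end{equation}
Fix $(\alpha,\beta) \in \{(1,0),(0,1),(1,1)\}$ and $s \in (0,1)$. Let
$\bzeta=\alpha\bxi_J+\beta\z_J$ and $\y'=\sqrt{s}\,\bzeta+\z'$, where $\z'$ is
a new standard Gaussian vector. Define
\[v_B=\tau_B(\Cov[\bzeta \mid \cD]), \qquad
v_{B,s}=\tau_B(\Cov[\bzeta \mid \cD,\y'_B]).\]
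We claim that
\begin{equation}\label{eq:localreg}
\lim_{s \downarrow 0}\,\limsup_{n \to \infty}\,\EE[v_B-v_{B,s}]=0.
\end{equation}
Let $\hat\bxi$ and $\hat\z$ denote the changes in the posterior means of
$\bxi_J$ and $\z_J$ when all of $\y'$ is added to $\cD$. By exchangeability of
the blocks,
$\EE[v_B-v_{B,s}] \leq |J|^{-1}\EE\|\alpha\hat\bxi+\beta\hat\z\|^2$.

Given $\cD$, the vector $\y'$ is a known shift of
$\sqrt{s}(\alpha\Id-\beta\sqrt{\sigma}\A')\bxi_J$ plus independent Gaussian
noise with covariance at least $\Id$. So it observes $\bxi_J$ at a precision of
at most $Cs\,\Id$, and
$|J|^{-1}\EE\|\hat\bxi\|^2 \leq \EE\tau(\C-\C^{+Cs})$. Next, let
$\bdelta=\EE[\z_J \mid \cD,\bxi_J,\y']-\EE[\z_J \mid \cD,\bxi_J]$. Gaussian
conditioning gives $\EE\|\bdelta\|^2 \leq s|J|$, and
\[\hat\z=-\sqrt{\sigma}\A'\hat\bxi+\EE[\bdelta \mid \cD,\y'].\]
So (\ref{eq:localreg}) follows from (\ref{eq:regular}).

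{\bf Step 4: Comparing two blocks.}
Let $B' \subset J$ be another block, and apply Lemma \ref{lem:pin} with
$S=B \cup B'$. The labels at the positions $K+1,\ldots,R$ carry no information
and may be dropped from $\cD$. In both the true and product models, generate
the rotations, $\z$, and $\z'$ on $S$ in the same way.

If two joint laws are within total variation $\delta$, then their conditional
laws given the data are within $2\delta$ on average. Also
$\|\bzeta_S\|/\sqrt{b}$ has a bounded fourth moment in both models. Truncating
it to a large ball, we see that $\EE|v_B-v_{B'}|$, $\EE v_B$, and $\EE v_{B,s}$
differ by $o(1)$ between the two models. In particular, (\ref{eq:localreg})
holds in the product model.

In the product model, conditional on $\cG$, the two blocks are independent and
identically distributed. Apply Lemma \ref{lem:onesided} to $\bzeta_B$
conditionally on $\cG$. Here $bg$ is the conditional expectation, given the
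data on $B$, of
\[\log\phi(\z'_B)-\log p(\y_B,\y'_B)+\log p(\y_B),\]
where $\phi$ is the standard Gaussian density and $p$ denotes densities given
$\cG$, the labels, and the rotation. The last two terms are of the form in
Lemma \ref{lem:product}, with noise coordinates
$(w'_k+\sqrt{\sigma}z_k,\;\sqrt{s}\beta z_k+z'_k)$ and
$w'_k+\sqrt{\sigma}z_k$ respectively. Hence
\[\Var[g \mid \cG] \leq \frac{C}{b}\big(1+\EE[(w'_k)^2 \mid \cG]\big),\]
and $\EE(w'_k)^2 \leq 1/r$. Lemma \ref{lem:onesided} gives
\[\EE|v_B-v_{B'}| \leq 4\,\EE[v_B-v_{B,s}]+\frac{C}{s\sqrt{b}}.\]
Letting $n \to \infty$ and then $s \to 0$ shows that
$\EE|v_B-v_{B'}| \to 0$, and this also holds in the true model.

By (\ref{eq:cross}) and polarization, $\tau_B(\C)$ and $\tau_B(\A'\C)$ are
fixed linear combinations of the three quantities $v_B$. Averaging over $B'$
shows that they are within $o(1)$ of $\tau(\C)$ and $\tau(\A'\C)$ in $L^1$. The
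lemma follows from (\ref{eq:global}).
\end{proof}

\subsection{The rotation identity}

For $u \geq 0$, define
\[\Gamma_u(t,r)=\int G_u(t\lambda+r)\,\mu(d\lambda).\]

\begin{lemma}\label{lem:ward}
At each point $t,r>0$ where $F$ is differentiable, $\nabla F=\nabla\Gamma_u$
for some $0 \leq u \leq u_0(1+(tL+r)u_0)$.
\end{lemma}
\begin{proof}
Take $L_1=tL+r$. By (G3) and Jensen's inequality, $m \leq u_0$ and
$\theta \leq L_1u_0/(1+L_1u_0)$. So
\[\F=\big(m\A'+(1-\theta)\Id\big)^{-1}\]
is symmetric, has bounded norm, and commutes with $\A'$.

Condition on $(\bPi_1,K)$, and let $\bar\C(\cdot)$ be the expected posterior
covariance of $\bxi_J$ as a function of its precision. Let $\Q$ be a rotation
of the coordinates in one block $B$. Replacing $\D$ by $\Q\D$ preserves its law
and does not affect the side information $\x'_{\leq K}$. So
$\bar\C(\Q\A'\Q^\top)=\Q\bar\C(\A')\Q^\top$. Take $\Q=e^{\eta\bOmega}$, where
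$\bOmega=\e_k\e_l^\top-\e_l\e_k^\top$ and $k<l$ belong to $B$. Differentiating
at $\eta=0$ using (G2) gives
\[[\bOmega,\EE\C]=-\EE\big[\C[\bOmega,\A']\C\big].\]
Multiply by $[\bOmega,\F]$, take the trace, and sum over $k<l$, using
\[\sum_{k<l}\Tr(\bOmega\P\bOmega\P')
=\langle\P_B,\P'_B\rangle-\Tr\P_B\cdot\Tr\P'_B\]
for any matrices $\P,\P'$, where $\langle\cdot,\cdot\rangle$ is the Frobenius
inner product. After dividing by $2b^2$ and averaging over $(\bPi_1,K)$, the
result is
\begin{align}
&\EE\Big[\tau_B(\F\C)\big(1-\tau_B(\A'\C)\big)
+\tau_B(\F\C\A')\,\tau_B(\C)-\tau_B(\F)\,\tau_B(\C)\Big]\nonumber\\
&\quad=\frac{1}{b^2}\,\EE\Big[\Tr(\F\C)_B-\langle\F_B,\C_B\rangle
-\langle(\F\C)_B,(\A'\C)_B\rangle+\langle(\F\C\A')_B,\C_B\rangle\Big].
\label{eq:ward}
\end{align}

We have $\tau_B(\C) \leq u_0$. Given $\cD$, the posterior covariance of
$\bxi_J$ equals that of the noise $\y_J-\bxi_J$. Given $(\bPi_1,K)$, this noise
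is centered Gaussian with covariance at most $r^{-1}\Id$. So the diagonal
entries of $\F\C\F$ and $\A'\C\A'$ are bounded in $L^2$. By Cauchy--Schwarz,
$\tau_B(\F\C\A')$ is bounded in $L^2$, while $\tau_B(\F\C)$ and
$\tau_B(\A'\C)$ are bounded in $L^4$.

The first two terms on the right of (\ref{eq:ward}) therefore contribute
$O(1/b)$. By Cauchy--Schwarz for covariances, each of the last two inner
products is at most
\[\|\C_B\|\,\big(\Tr(\F\C\F)_B\cdot\Tr(\A'\C\A')_B\big)^{1/2}\]
in absolute value. Since $\|\C_B\|/b$ is bounded and tends to 0 in $L^1$, the
right side of (\ref{eq:ward}) is $o(1)$.

On the left, Lemma \ref{lem:block} and these moment bounds allow us to replace
$\tau_B(\C)$ by $m$ and $\tau_B(\A'\C)$ by $\theta$. Averaging over the blocks
then gives
\[\EE\tau\big(\F\C(m\A'+(1-\theta)\Id)\big)=m\,\EE\tau(\F)+o(1).\]
The left side is $\EE\tau(\C)$. The spectral distribution of $\A'$ converges to
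the law of $t\lambda+r$ under $\mu$. So with $u=m/(1-\theta)$,
\[m=\int\frac{u}{1+u(t\lambda+r)}\,\mu(d\lambda), \qquad
\theta=\int\frac{u(t\lambda+r)}{1+u(t\lambda+r)}\,\mu(d\lambda).\]
The second equation follows from the first and $\theta=1-m/u$ if $m>0$, and
from $\theta \leq L_1m$ if $m=0$. These two equations state that
$\nabla F=\nabla\Gamma_u$.
\end{proof}

\subsection{Solving the differential equation}\label{sec:solve}

Write $\omega_u=(1+u(t\lambda+r))^{-1}$, and define the smooth function
\[\ell_u(t,r)=\frac{\int\lambda\,\omega_u^2\,d\mu}{\int\omega_u^2\,d\mu}
\in [0,L].\]
For all $u,u' \geq 0$, we have $u'\omega_{u'}-u\omega_u=(u'-u)\omega_u
\omega_{u'}$, and hence
\begin{equation}\label{eq:cheb}
(\partial_t-\ell_u\partial_r)(\Gamma_{u'}-\Gamma_u)
=\frac12\int(\lambda-\ell_u)\,\omega_u^2\cdot
(u'-u)\frac{\omega_{u'}}{\omega_u}\,d\mu \leq 0.
\end{equation}
The inequality holds because $\int(\lambda-\ell_u)\omega_u^2\,d\mu=0$ and
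$(u'-u)\omega_{u'}/\omega_u$ is non-increasing in $\lambda$.

\begin{proof}[Proof of Proposition \ref{prop:limit}]
{\bf Upper bound.} Fix $u \geq 0$. By Lemma \ref{lem:ward} and
(\ref{eq:cheb}), the Lipschitz function $F-\Gamma_u$ satisfies
$(\partial_t-\ell_u\partial_r)(F-\Gamma_u) \leq 0$ almost everywhere. So it is
non-increasing along almost every integral curve of the smooth field
$(1,-\ell_u)$, and hence along every one by continuity. The curve that ends at
$(1,0)$ starts at $(0,r)$ for some $r \in [0,L]$. Therefore
$F(1,0)-\Gamma_u(1,0) \leq i(r)-G_u(r)$. This shows
$F(1,0) \leq \cF(\mu,i)$.

{\bf Lower bound.} Define
\[\varphi(u)=\sup_{r \geq 0}\,[i(r)-G_u(r)], \qquad
U(t,r)=\min_{0 \leq u \leq u_0}\,[\Gamma_u(t,r)+\varphi(u)].\]
The minimum is attained because $\varphi$ is lower semicontinuous. The function
$U$ is concave and Lipschitz, and $U \leq \varphi(0) \leq \log|\cX|$. Wherever
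$U$ is differentiable, its gradient is $\nabla\Gamma_u$ for a minimizing $u$.
So at any interior point, each supergradient of $U$ lies in the convex hull of
$\{\nabla\Gamma_u:0 \leq u \leq u_0\}$. Property (\ref{eq:tangent}) passes from
$i_n$ to $i$, and gives $U(0,r) \leq i(r)=F(0,r)$.

Fix $\eta,\kappa>0$ with $L\kappa<\eta/4$, and let
\[\psi(t,r)=\frac{\eta}{2-t}+\kappa\Big(r+\frac1r\Big).\]
Then $F-U+\psi$ attains its minimum over $[0,2) \times (0,\infty)$. Suppose
that it does so at a point with $t>0$. Taking a limit of gradients at nearby
points of differentiability, Lemma \ref{lem:ward} shows that $F$ has a
supergradient $\nabla\Gamma_u$ at this point, for some $u \geq 0$. Since $U$ is
touched from above there by $F+\psi$ minus a constant, and $U$ is concave,
$\nabla\Gamma_u+\nabla\psi$ is a supergradient of $U$. It is therefore a convex
combination of vectors $\nabla\Gamma_{u'}$. Then (\ref{eq:cheb}) gives
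$\partial_t\psi-\ell_u\partial_r\psi \leq 0$. This is impossible, because
$\partial_t\psi \geq \eta/4$ and $\ell_u\partial_r\psi \leq L\kappa$.

So the minimum is attained at $t=0$, where $F-U+\psi \geq 0$. Letting
$\kappa \to 0$ and then $\eta \to 0$, we obtain $F(1,r) \geq U(1,r)$ for $r>0$.
By continuity, $F(1,0) \geq U(1,0) \geq \cF(\mu,i)$.
\end{proof}

\subsection{Removing the concentration assumption}\label{sec:remove}

\begin{lemma}\label{lem:givenx}
For every value of $\x$, we have $\Var[\sur_{t,r} \mid \x] \leq Cn$ in the Haar
ensemble and $\Var[\sur_{t,r} \mid \x] \leq Cbn$ in the sparse ensemble. The
latter bound also holds if the blocks are deterministic.
\end{lemma}
\begin{proof}
Let $\M=(t\A+r\Id)^{1/2}$. Given $\x$, up to an additive constant,
\[\sur_{t,r}=\log\sum_{\tilde\x}\PP[\tilde\x]\,e^{E(\tilde\x)}, \qquad
E(\tilde\x)=-\tfrac12\|\M\V\bdelta\|^2+\z^\top\M\V\bdelta,
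\qquad \bdelta=\tilde\x-\x.\]
Let $\langle\cdot\rangle$ be the corresponding average over $\tilde\x$. The
entries of $\bdelta$ are bounded. The gradient of $E$ with respect to $\bdelta$
or to $\V\bdelta$ has norm at most $\gamma=C(\sqrt{n}+\|\z\|)$. By
Efron--Stein, it suffices to bound the variance due to each of $\z$, $\D$,
$\bPi_1$, and $\bPi_2$.

The gradient of $\sur_{t,r}$ in $\z$ has norm at most $C\sqrt{n}$. The squared
Frobenius norms of its gradients in the blocks sum to at most $Cb\gamma^2$. By
the Poincar\'e inequalities, each of $\z$ and $\D$ contributes $Cn$.

A transposition $(ij)$ in $\bPi_2$ or $\bPi_1$ exchanges two entries of
$\v=\bdelta$ or $\v=\V\bdelta$, respectively. In both cases
$\|\v\|_\infty \leq C\sqrt{b}$ and $\|\v\| \leq C\sqrt{n}$. If $\g$ is the
gradient of $E$ in $\v$, then $E$ changes by at most
$C\sqrt{b}\,(|g_i|+|g_j|+|v_i|+|v_j|)$. By Jensen's inequality,
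$\sur_{t,r}-\sur_{t,r}^{ij} \leq \langle E-E^{ij}\rangle$. So
$\sum_{i,j}(\sur_{t,r}-\sur_{t,r}^{ij})_+^2 \leq Cbn\gamma^2$, and each
permutation contributes $Cbn$.
\end{proof}

\begin{proposition}\label{prop:independent}
Let $\V$ be drawn from the sparse ensemble and $\H$ from the Haar ensemble.
Then
\[\EE\,\cI(\A,\x,\V)-\EE\,\cI(\A,\x,\H) \to 0 \qquad \text{as } b \to \infty,\]
uniformly over $n \geq b^6$, over $0 \preceq \A \preceq L\,\Id$, and over all
laws of $\x$ on $\cX^n$.
\end{proposition}
\begin{proof}
Take any sequence of instances with $b \to \infty$. Enumerate the triples
consisting of an ensemble and two rationals $t,r \geq 0$. Let $\sur_l$ be the
surprisal for the $l^\text{th}$ triple, and let $k=\lfloor n^{1/4}\rfloor$. For
$l \leq k$, let $T_l$ be $n^{-1}\EE[\sur_l \mid \x]$ rounded down to a multiple
of $1/k$. Then $T=(T_1,\ldots,T_k)$ is a function of $\x$. Each $kT_l$ is a
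non-negative integer with mean at most $k\log|\cX|$. So
$H(T)=O(k\log k)=o(n)$. Conditioning on $T$ changes each mutual information by
at most $H(T)$.

Let $\sur_l^T$ be the surprisal when $T$ is added to the data. By
(\ref{eq:nested}) and Lemma \ref{lem:givenx},
$\EE|n^{-1}\sur_l^T-T_l| \to 0$ for each fixed $l$. Hence
\[d(T)=\sum_{l \geq 1}2^{-l}\min\Big(1,\;
n^{-1}\EE\Big[\big|\sur_l^T-\EE[\sur_l^T \mid T]\big|\;\Big|\;T\Big]\Big)\]
satisfies $\EE d(T) \to 0$. Call a value of $T$ \emph{good} if
$d(T) \leq (\EE d(T))^{1/2}$. Then $T$ is good with probability tending to 1.

Choose any sequence of good values, and replace the law of $\x$ by its
conditional law given that value. Then (\ref{eq:conc}) holds in both ensembles
for rational $(t,r)$. It extends to all $(t,r)$ by (\ref{eq:nested}), comparing
with a slightly larger rational pair. Every subsequence has a further
subsequence along which the spectral distributions and the functions $i_n$
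converge. By Proposition \ref{prop:limit}, the two ensembles have the same
limit along it. So the difference of the two conditional values of $\EE\,\cI$
tends to 0, uniformly over good values of $T$. Since
$0 \leq \cI \leq \log|\cX|$, averaging over $T$ completes the proof.
\end{proof}

\section{Proof for a single deterministic block}\label{app:single}

In this appendix, we prove Theorem \ref{thm:main}. By Lemma \ref{lem:quantize},
we may assume that $\x \in \cX^n$, for a finite set $\cX$ depending only on
$(L,\eps)$. By (G2), we may replace $\A$ by $\A_0=\A+\rho\,\Id$ for a small
$\rho=\rho(L,\eps)>0$. Each of these steps changes $\cI$ by at most $\eps/20$,
for every rotation. We use the notation of Section \ref{sec:decouple} with
$L_1=L+\rho$.

Choose a finite set $\cW \subset \RR$ and a rounding map $\RR \to \cW$ whose
$L^2$ error is at most $\eps\sqrt{\sigma}/20$, for every centered Gaussian
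variable with variance at most $1/\rho$.

\subsection{Choice of the block}

Let $\varrho=(\varrho_1,\varrho_2)$, where $\varrho_1$ and $\varrho_2$ are
probability measures on the simplices of laws on $\cX$ and on $\cW$. Draw
$p_1,\ldots,p_b \sim \varrho_1$ and $q_1,\ldots,q_b \sim \varrho_2$
independently. Then draw $x_k \sim p_k$ and $w_k \sim q_k$ independently. For
$\O \in \SO(b)$, define
\[e_b(\varrho,\O)=\frac1b\,h\big(\O\x+\w+\sqrt{\sigma}\,\z \;\big|\;
p_1,\ldots,p_b,q_1,\ldots,q_b\big),\]
and let $\bar e_b(\varrho)$ be its Haar average.

\begin{lemma}\label{lem:uniform}
For all sufficiently large $b$, the set
\[\cO=\Big\{\O \in \SO(b):\;
\sup_\varrho\,|e_b(\varrho,\O)-\bar e_b(\varrho)| \leq \eps/10\Big\}\]
has Haar measure at least $1-\eps$.
\end{lemma}
\begin{proof}
Equip each simplex with total variation distance. Suppose that the components
of $\varrho$ and $\varrho'$ are within Wasserstein-1 distance $\delta$. Couple
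$(p_k,q_k)$ with $(p_k',q_k')$ accordingly, and then couple the values
optimally, independently over $k$. The resulting vectors $(\x,\w)$ and
$(\x',\w')$ are within $C\sqrt{b\delta}$ in $L^2$. Conditioning on both
families of laws changes neither entropy. So Lemma \ref{lem:lipschitz} gives
$|e_b(\varrho,\O)-e_b(\varrho',\O)| \leq C\sqrt{\delta}$, uniformly in $b$ and
$\O$.

The set of all $\varrho$ is compact. It therefore suffices to bound the
deviation by $\eps/20$ on a finite net that does not depend on $b$. For each
$\varrho$ in this net, $\Var[e_b(\varrho,\O)] \leq C/b$ by Lemma
\ref{lem:product}(b). Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Replacement argument}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\O \in \cO$. Below, $o(1)$ denotes a quantity that vanishes as
$b \to \infty$, uniformly over $n \geq b^6$, $\O$, $\A$, and the law of $\x$.

Lemma \ref{lem:modified} does not use the law of the blocks. So, up to $o(n)$,
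the mutual information equals the entropy of $\y_J$ given the other data of the
modified experiment, minus a noise entropy that does not depend on the blocks.
Starting from independent Haar blocks, replace the blocks in $J$ by $\O$ one at
a time. Consider the step for a block $B$, and let $\cG$ be as in Lemma
\ref{lem:pin} with $S=B$. The other observations do not involve the rotation of
$B$. By the chain rule, the only term that changes is
\[E(\Q)=h\big(\Q\x'_B+\w'_B+\sqrt{\sigma}\,\z_B \;\big|\;
\cG,\text{ labels on } B\big).\]
It changes from the Haar average of $E(\Q)$ to $E(\O)$.

We approximate $E(\Q)$ in three steps, uniformly in $\Q$. First, by Lemma
\ref{lem:pin}, we may couple $(\x'_B,\w'_B)$ with a vector having the same
marginals and independent entries given $\cG$ and the labels, so that the two
agree with probability $1-o(1)$. The entries have bounded fourth moments. So
the two vectors are within $o(\sqrt{b})$ in $L^2$, and Lemma
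\ref{lem:lipschitz} shows that $E(\Q)$ changes by $o(b)$. Second, round the
entries of $\w'_B$ to $\cW$. By Lemma \ref{lem:lipschitz}, this changes $E(\Q)$
by at most $\eps b/20$. Third, sample the labels with replacement. The
conditional entropy is now bounded by $Cb$ in absolute value, so this changes
it by at most $Cb\cdot b^2/R=o(b)$.

We obtain
\[\big|b^{-1}E(\Q)-\EE\,e_b(\varrho_\cG,\Q)\big| \leq \eps/20+o(1),\]
where $\varrho_\cG$ consists of the empirical distributions of the laws $p_i$
and of the rounded laws $q_j$ over the unused indices. As $\varrho_\cG$ does
not depend on $\Q$, Lemma \ref{lem:uniform} shows that each replacement changes
the entropy by at most $(\eps/5+o(1))b$. Summing over the blocks,
$\EE\,\cI(\A_0,\x,\V)$ is within $\eps/5+o(1)$ of its value for independent
Haar blocks. By Proposition \ref{prop:independent}, the latter is within $o(1)$
of $\EE\,\cI(\A_0,\x,\H)$.

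Finally, let $\sur$ be the surprisal at precision $\A_0$. We have
$n\,\cI(\A_0,\x,\V)=H(\x)-\EE[\sur \mid \V]$. Since $\x$ is independent of
$\V$, Jensen's inequality and Lemma \ref{lem:givenx} give
\[\Var[\cI(\A_0,\x,\V)] \leq n^{-2}\,\EE\Var[\sur \mid \x] \leq Cb/n=o(1).\]
Including the two initial reductions, the total error is at most
$2\eps/5+o(1)$. This is at most $\eps$ for all large $b$.
\end{proof}

\section{Analysis for i.i.d.\ priors}\label{app:iid}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
By (G3), $0 \leq \cI \leq \frac12\log(1+L)$. So by Theorem \ref{thm:main}, it
suffices to show that $\EE\,\cI(\A,\U\x,\H) \to \cF(\mu,i_P)$. By invariance of
$\H$, we may take $\U=\Id$.

Apply Lemma \ref{lem:quantize}, in dimension $n$ and in dimension 1. Quantizing
the entries of $\x$ changes $\cI$ by at most $\eps$. It changes $i_P$ by at
most $\eps$ uniformly on $[0,L]$, and hence $\cF(\mu,i_P)$ by at most $\eps$.
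So we may assume that $P$ has finite support. Then $i_n=i_P$, and by
Proposition \ref{prop:limit} it remains to check (\ref{eq:conc}).

For each $j$, write
\[\sur_{t,r}=-\log\PP[x_j \mid \y,\H]-\log\PP[\x_{-j} \mid x_j,\y,\H].\]
Since the entries of $\x$ are independent, the second term is a function of
$(\x_{-j},\z,\H)$ only. The first has second moment at most a constant
depending on the size of the support. So Efron--Stein gives
$\Var(\EE[\sur_{t,r} \mid \x]) \leq Cn$. Together with Lemma \ref{lem:givenx},
this shows $\Var[\sur_{t,r}] \leq Cn$.
\end{proof}

\section{Auxiliary lemmas}

\subsection{Continuity of entropy}

The following is a form of the Wasserstein continuity of entropy \cite{PW16}.

\begin{lemma}\label{lem:lipschitz}
Let $\bxi,\bxi' \in \RR^k$ be square-integrable, let $\cD$ be any side
information, and let $\z \sim \N(0,\Id)$ be independent of $(\bxi,\bxi',\cD)$.
Then
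\[\big|h(\bxi+\sqrt{\sigma}\z \mid \cD)-h(\bxi'+\sqrt{\sigma}\z \mid \cD)\big|
\leq \sqrt{k/\sigma}\,\big(\EE\|\bxi-\bxi'\|^2\big)^{1/2}.\]
\end{lemma}
\begin{proof}
Let $p$ be the density of $\y=\bxi+\sqrt{\sigma}\z$ given $\cD$. Then
$-\nabla^2\log p \preceq \sigma^{-1}\Id$ and
$\EE\|\nabla\log p(\y)\|^2 \leq k/\sigma$. For $\bdelta=(\bxi'-\bxi)/N$,
\[h(\y+\bdelta \mid \cD) \leq -\EE\log p(\y+\bdelta)
\leq h(\y \mid \cD)+\sqrt{k/\sigma}\,(\EE\|\bdelta\|^2)^{1/2}
+\frac{\EE\|\bdelta\|^2}{2\sigma}.\]
Apply this $N$ times along the segment from $\bxi$ to $\bxi'$, and let
$N \to \infty$. Then exchange the roles of $\bxi$ and $\bxi'$.
\end{proof}

\begin{lemma}\label{lem:quantize}
For any $L,\eps>0$, there are a finite set $\cX$ and a map $f:\RR \to \cX$ with
the following property. For all $n$, all $0 \preceq \A \preceq L\,\Id$, all
orthogonal $\V$, and all $\x$ with $\EE\|\x\|^2 \leq n$,
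\[|\cI(\A,\x,\V)-\cI(\A,f(\x),\V)| \leq \eps,\]
where $f$ is applied entrywise.
\end{lemma}
\begin{proof}
Round each entry of $\x$ toward 0 to a multiple of $\delta$. By Lemma
\ref{lem:lipschitz}, this changes $\cI$ by at most $\delta\sqrt{L}$. Write the
rounded vector as $f(\x)+\bdelta$, where $\bdelta$ contains its entries that
exceed $M$ in absolute value. Conditional on $\bdelta$, the vectors
$f(\x)+\bdelta$ and $f(\x)$ have the same mutual information with their
observations. In each case, this is smaller than the unconditional value by at
most $H(\bdelta)$.

Let $j$ be a uniformly random index. By subadditivity and concavity,
$H(\bdelta) \leq nH(\delta_j)$. The integer $\delta_j/\delta$ has mean absolute
value at most $1/(\delta M)$, so its entropy tends to 0 as $M \to \infty$,
uniformly over the law of $\x$. Choose first $\delta$ and then $M$.
\end{proof}

\subsection{Concentration of posterior variances}

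\begin{lemma}\label{lem:onesided}
Let $\bzeta \in \RR^k$ be square-integrable, and let $\cD$ be any data. Let
$\y'=\sqrt{s}\,\bzeta+\z'$, where $\z' \sim \N(0,\Id)$ is independent of
$(\bzeta,\cD)$. Set
\[v=\tau(\Cov[\bzeta \mid \cD]), \qquad
v_s=\tau(\Cov[\bzeta \mid \cD,\y']).\]
Let $kg$ be the mutual information between $\bzeta$ and $\y'$ under the
conditional law given $\cD$, so that $g$ is a function of $\cD$. Then
\[\EE|v-\EE v| \leq 2\,\EE[v-v_s]+\frac{2}{s}\,\EE|g-\EE g|.\]
\end{lemma}
\begin{proof}
The Gaussian bound for mutual information gives $g \leq sv/2$. The I-MMSE
relation \cite{GSV05} and monotonicity give $\EE g \geq s\,\EE v_s/2$. So
\[\EE v-v \leq \EE[v-v_s]+\frac{2}{s}(\EE g-g).\]
Take positive parts, and use $\EE|X|=2\,\EE X_+$ for a centered variable $X$.
\end{proof}

\begin{lemma}\label{lem:product}
Fix $d \in \{1,2\}$, $\sigma_0>0$, a finite set $\cX \subset \RR$, and
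$a \in \RR^d$ with $\|a\| \leq 2$. Let $(p_j,x_j)_{j \leq b}$ be i.i.d., where
$p_j$ is a random law on $\cX$ and $x_j \sim p_j$. Independently, let
$(q_k,N_k)_{k \leq b}$ be i.i.d., where $q_k$ is the convolution of
$\N(0,\sigma_0\Id)$ with a random law on $\RR^d$, $N_k \sim q_k$, and
$\EE\|N_k\|^2<\infty$. Let $\O \in \SO(b)$ be an independent Haar matrix, and
set
\[y_k=a\,(\O\x)_k+N_k, \qquad \mathsf{h}=-\log p(\y),\]
where $p$ is the density of $\y$ given $\O$ and all the laws $p_j,q_k$. Then
for a constant $C=C(\cX,\sigma_0)$,
\begin{enumerate}[(a)]
\item $\Var[\mathsf{h}] \leq Cb\,(1+\EE\|N_1\|^2)$, and
\item $\Var(\EE[\mathsf{h} \mid \O]) \leq Cb$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\EE[\mathsf{h} \mid \O]$ is a conditional entropy, and
$\|\x\| \leq C\sqrt{b}$. By Lemma \ref{lem:lipschitz}, it is $Cb$-Lipschitz in
$\O$ for the Frobenius norm. So (b) follows from the Poincar\'e inequality on
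$\SO(b)$.

For (a), condition on $\O$ and apply Efron--Stein. The variable
$-\log p(\y \mid x_j)$ is a function of $\y$ with the contribution of $x_j$
subtracted, and it does not depend on $(p_j,x_j)$. By Bayes' rule, it differs
from $\mathsf{h}$ by the logarithm of the ratio of the posterior and prior
probabilities of $x_j$. This has second moment at most $C$.

The variable $-\log p(\y_{-k})$ does not depend on $(q_k,N_k)$, and differs
from $\mathsf{h}$ by $\ell_k=-\log p(y_k \mid \y_{-k})$. This conditional
density is at most $(2\pi\sigma_0)^{-d/2}$, so $\ell_k \geq -C$. For $u>0$,
\[\PP\big[\ell_k>u+d\log(1+\|y_k\|^2)\big]
\leq e^{-u}\int_{\RR^d}(1+\|y\|^2)^{-d}\,dy \leq Ce^{-u}.\]
Hence $\EE\ell_k^2 \leq C(1+\EE\|y_k\|^2)$. Summing over $j$ and $k$ gives
$\EE\Var[\mathsf{h} \mid \O] \leq Cb(1+\EE\|N_1\|^2)$. Combining this with (b)
proves (a).
\end{proof}

\end{document}
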